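# Atomic diffraction by an evanescent wave beyond the thin phase limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the diffraction pattern of atoms reflected by an evanescent wave grating without assuming that the grating is thin. Let $\epsilon$ be the contrast and $h$ the reduced normal de Broglie wavelength in units of the decay length of the field. We prove that the exact populations are given by Bessel functions whose argument depends analytically on the contrast and on the diffraction order. The error, summed over all orders, is $O(\epsilon h)$ for every contrast below a fixed value, however many orders are populated. We deduce that the thin phase formula of Henkel, Courtois and Aspect holds if and only if $\epsilon^2\ll h$ at oblique incidence, and $\epsilon^3\ll h$ at normal incidence, and we compute its limiting error outside these ranges. Equally simple formulas are obtained which hold for $\epsilon^3\ll h$ at any angle and for $\epsilon^5\ll h$ at normal incidence.

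## 1. Introduction.

A partly stationary evanescent wave both reflects and diffracts slow atoms. Henkel, Courtois and Aspect [1] described this process by integrating the modulated part of the potential along the trajectories of the flat mirror. They obtained populations $J_n^2(N)$, with an explicit modulation index $N$. This thin phase grating approximation remains the standard description of the scalar problem [2], and it accounts for the experiments at normal incidence [3]. Its accuracy has, however, only been estimated. In the notation of the abstract, reference [1] requires $\epsilon^2\ll h$ for the phases of the amplitudes. It also argues that the populations remain correct under a weaker condition, which amounts to $\epsilon\ll1$.

The same potential has a long history in atom–surface scattering. The distorted wave Born approximation gives the orders $\pm1$ when they are weak [2, 4]. Semiclassical perturbation theory [5] has been carried to second order, where it explains the asymmetry of the pattern at oblique incidence [6, 7]. If the exact trajectories are known, one may use Miller's integral representation [8], or the uniform Bessel approximation of Stine and Marcus [9], in which the Bessel argument is defined implicitly by two classical actions. None of these approximations comes with an error bound. On the mathematical side, semiclassical scattering matrices are known to be Fourier integral operators in related geometries [10], but this gives neither explicit populations nor their range of validity.

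In this paper we compare Bessel-type formulas directly with the solution of the two-dimensional Schrödinger equation. The integral representation and the mapping onto a Bessel integral are ideas of references [8, 9]. What is new, to our knowledge, is an error bound uniform in the number of populated orders, together with a convergent series for the Bessel argument (Sect. 2). From these we derive closed formulas with larger proved ranges (Sect. 3) and the exact validity range of the thin phase formula (Sect. 4). In particular, the condition $\epsilon\ll1$ turns out to be insufficient for that formula. The longer proofs are given in the appendices.

## 2. Calculation of the diffraction spectrum at finite contrast.

### 2.1 Description of the model

As in [1], an atom of mass $M$ moves in the potential $V_1e^{-2\kappa z}(1+\epsilon\cos2qx)$, extended to all $z$. It is incident at an angle $0\le\theta<\pi/2$, with normal momentum $p$. We set

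$$h=\frac{\hbar\kappa}{p},\qquad \rho=\frac{2q}{\kappa},\qquad \omega=\rho\tan\theta,\qquad K(\nu)=1-2\omega\nu-\rho^2\nu^2,\qquad k=\sqrt K. \tag{1}$$

The order $n$ is open if $K(nh)>0$. It then leaves at an angle $\theta_n$, with normal momentum $p^{(n)}=pk_n$, where $k_n=k(nh)$. Its population $P_n$ is the fraction of the incident flux that it carries, and $P_n=0$ for closed orders. The result of [1] reads

$$P_n\approx J_n^2(N),\qquad N=\frac{\epsilon\beta_0}{h},\qquad \beta_0=\beta(\omega),\qquad \beta(t)=\frac{\pi t/2}{\sinh(\pi t/2)}. \tag{2}$$

Throughout, $\rho$ and $\theta$ are fixed. Constants $C$, and those implied by $O(\cdot)$, may depend on them but not on $\epsilon$, $h$ or $n$. We exclude the discrete values of $h$ for which some $K(nh)$ vanishes. The bounds remain uniform arbitrarily close to these values.

Put $X=2qx$ and $y=(2MV_1)^{1/2}e^{-\kappa z}/p$, and remove the incident tangential plane wave. The wavefunction is then $2\pi$-periodic in $X$ and satisfies

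$$-h^2(y\partial_y)^2\psi+y^2B\psi=K(\hat\nu)\psi,\qquad B=1+\epsilon\cos X,\qquad \hat\nu=-ih\partial_X. \tag{3}$$

### 2.2 Calculation of the atomic wavefunction

Reference [1] noticed that, to first order in $\epsilon$, the mirror acts like a transmission grating with a $\mathrm{sech}^2$ profile. This correspondence can be made exact. By equation (3), the function

$$G(\xi,X)=\int_0^\infty e^{iy\xi/h}\,y\,\psi(y,X)\,dy \tag{4}$$

satisfies

$$LG=0,\qquad L=-h^2\left[(\xi\partial_\xi+2)^2+B\,\partial_\xi^2\right]-K(\hat\nu). \tag{5}$$

The reflection has disappeared: the incident wave now enters from $\xi=-\infty$, and the diffracted waves leave towards $\xi=+\infty$. For a flat mirror, with $\xi=\sinh Z$, the kernel in (4) is the known one that maps the exponential potential onto free motion [11].

Write $s=\mathrm{sech}^2Z$. The classical limit of (5) gives the momentum $k(\nu)(1+\epsilon s\cos X)^{-1/2}$ in the $Z$ direction. We subtract the free motion by using the coordinate $Y=X+Zk'(\nu)$, which is constant along unperturbed trajectories. The remaining action $\Phi(Z,Y)$ solves

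$$\Phi_Z=H(Z,Y,\Phi_Y),\qquad \Phi(-\infty,Y)=0,\qquad H(Z,Y,\nu)=k(\nu)\left\{\left[1+\epsilon s\cos(Y-Zk'(\nu))\right]^{-1/2}-1\right\}. \tag{6}$$

Let $\Phi_+(Y)=\Phi(+\infty,Y)$, and let $Y_i(Y)$ be the starting point of the characteristic that ends at $Y$. We prove in Appendix A that $P_n=|a_n|^2$, where

$$\sum_n\left|a_n-\frac1{2\pi}\int_0^{2\pi}\sqrt{Y_i'(Y)}\;e^{i\Phi_+(Y)/h-inY}dY\right|^2\le C\epsilon^2h^2. \tag{7}$$

The series $\Phi_+=\sum_{j\ge1}\epsilon^j\Phi_j$ converges. By equation (6), each $\Phi_j$ is an iterated integral along the unperturbed trajectory. The first term, $\Phi_1=-\beta_0\cos Y$, is the phase found in [1].

### 2.3 Calculation of the diffraction spectrum

Introduce

$$b(\nu)=k(\nu)\,\beta(k'(\nu)),\qquad \beta_1=b'(0)=\frac{\rho^2\beta_0}{\omega}\left[1-\frac{(\pi\omega/2)\coth(\pi\omega/2)}{\cos^2\theta}\right]. \tag{8}$$

The coefficient $\beta_1$ vanishes at normal incidence and is strictly negative at every other angle. The same bracket governs the classical asymmetry found in [6]. The following statements are proved in Appendix B.

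• ***Result 1: general formula.*** — *There are positive numbers $\epsilon_0,h_0,\nu_1$, and real functions $U,\alpha,\gamma$ of $(\epsilon,\nu)$, independent of $h$ and analytic for $|\epsilon|\le\epsilon_0$, $|\nu|\le\nu_1$, with the following property. Let $0<\epsilon\le\epsilon_0$, $h\le h_0$ and $I=\{n:|nh|\le\nu_1\}$. Put $u_n=\epsilon U(\epsilon,nh)/h$, $\alpha_n=\alpha(\epsilon,nh)$ and $\gamma_n=\gamma(\epsilon,nh)$. Then*

$$\sum_{n\in I}\left|P_n-\alpha_n^2J_n^2(u_n)-\epsilon^2\gamma_n^2J_n'(u_n)^2\right|+\sum_{n\notin I}P_n\le C\epsilon h. \tag{9}$$

*The function $U$ is even in $\epsilon$, and*

$$U=\beta_0+\tfrac12\beta_1\nu+O(\epsilon^2+\nu^2),\qquad \alpha=1+O(\epsilon^2+\nu^2). \tag{10}$$

No relation between $\epsilon$ and $h$ is assumed. At fixed contrast, the error tends to zero with $h$ while the number of populated orders diverges.

For an approximation $\tilde U$ of $U$, we define the total error of the corresponding Bessel formula by

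$$\mathcal E(\tilde U)=\sum_{n\in I}\left|P_n-J_n^2\big(\epsilon\tilde U(\epsilon,nh)/h\big)\right|+\sum_{n\notin I}P_n .$$

• ***Result 2: approximate arguments.*** — *One has $\mathcal E(U)\le C(\epsilon^2+\epsilon h)$. Suppose that $\tilde U$ and $\partial_\nu\tilde U$ are bounded, and that $\tilde U-U=O((\epsilon+|\nu|)^l)$ for an integer $l\ge1$. Then, for $\epsilon_0$ small enough,*

$$\mathcal E(\tilde U)\le C_l\left[\epsilon^2+\epsilon h+\frac{\epsilon}{h}(\epsilon+h)^l\right]. \tag{11}$$

In particular, the Taylor polynomial of $U$ of degree $l-1$ gives the correct populations when $\epsilon,h\to0$ with $\epsilon^{l+1}\ll h$. This polynomial involves only $\Phi_1,\dots,\Phi_l$.

## 3. Analytical expressions for the populations.

### 3.1 Arbitrary incidence

Equation (10) can be written $U=b(\nu/2)+O(\epsilon^2+\nu^2)$. For $\nu=nh$, elementary kinematics gives

$$\rho\tan\frac{\theta+\theta_n}2=\frac{2\omega+\rho^2\nu}{1+k(\nu)}=\frac{1-k(\nu)}{\nu}=-k'(\nu/2)+O(\nu^2).$$

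Moreover, $(1+k(\nu))/2=k(\nu/2)+O(\nu^2)$. We may therefore apply (11) with $l=2$. Since $\epsilon^2\le\epsilon^3/h+\epsilon h$, we obtain

$$\boxed{\;P_n\approx J_n^2\left[\epsilon\,\frac{p+p^{(n)}}{2\hbar\kappa}\;\beta\!\left(\frac{2q}{\kappa}\tan\frac{\theta+\theta_n}{2}\right)\right],\qquad \mathcal E\le C\left(\frac{\epsilon^3}{h}+\epsilon h\right).\;} \tag{12}$$

Thus it suffices to evaluate the argument in (2) at the mean normal momentum and the mean angle of the incident and diffracted beams.

For $n=\pm1$ and a small argument, equation (12) reduces to the distorted wave Born result quoted in [2], including its recoil dependence. If $\beta$ is replaced by 1, it has the argument familiar from the eikonal theory of a hard corrugated wall [12].

### 3.2 Normal incidence

For $\theta=0$, reflection symmetry makes $\Phi_+$ even in $Y$ and $U$ even in $\nu$. The lines $Y=0$ and $Y=\pi$, with $\nu=0$, are exact characteristics. We obtain the next terms of $U$ from these two trajectories. They are exchanged by $\epsilon\to-\epsilon$, so we need only consider the first.

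Put $g=(1+\epsilon s)^{-1/2}$ and $dt=g\,dZ$, that is, $\sinh t=\sinh Z/\sqrt{1+\epsilon}$. As $Z\to\pm\infty$, one has $t-Z\to\mp\frac12\ln(1+\epsilon)$. Hence

$$\Phi_+(0)=\int(g-1)\,dZ=-\ln(1+\epsilon).$$

The characteristic equations, linearized about this trajectory, read $dX/dZ=\rho^2g\nu$ and $d\nu/dZ=\frac12\epsilon sg^3X$. Equivalently,

$$\frac{dX}{dt}=\rho^2\nu,\qquad \frac{d^2X}{dt^2}=\mu\,\mathrm{sech}^2t\;X,\qquad \mu=\frac{\rho^2\epsilon}{2(1+\epsilon)}.$$

The solution that is bounded at $t=-\infty$ is ${}_2F_1\big(e_1,e_2;1;\frac{1+\tanh t}2\big)$, with $e_1+e_2=1$ and $e_1e_2=\mu$. By the logarithmic connection formula ([13], Eq. 15.3.10), it behaves at $t\to+\infty$ as a multiple of $t-\Xi/2$. In terms of $\Psi=\Gamma'/\Gamma$,

$$\Xi=\Psi(e_1)+\Psi(e_2)-2\Psi(1)=\sum_{j\ge0}\left[\frac2{j+1}-\frac{2j+1}{j(j+1)+\mu}\right]=-\frac1\mu+1+\mu+O(\mu^2).$$

To linear order, $Y=X-\rho^2\nu Z$, and the final values satisfy $\nu=\Phi_+''(0)Y$. Therefore

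$$\frac1{\Phi_+''(0)}=-\frac{\rho^2}2\left[\ln(1+\epsilon)+\Xi\right]=\frac1\epsilon+1-\frac{\rho^2}2-\left(\frac{\rho^2}2+\frac{\rho^4}4\right)\epsilon+O(\epsilon^2). \tag{13}$$

By equation (B.2) below, the functions $\Phi_+(Y)-\nu Y$ and $-\epsilon U\cos\varphi-\nu\varphi$ have the same difference of critical values. At fixed $\epsilon$, write $\epsilon U=v_0+v_2\nu^2+O(\nu^4)$. Equating the two differences up to order $\nu^2$ gives

$$2v_0=\Phi_+(\pi)-\Phi_+(0),\qquad 2v_2+\frac1{v_0}=\frac12\left[\frac1{\Phi_+''(0)}-\frac1{\Phi_+''(\pi)}\right].$$

Thus $v_0=\operatorname{artanh}\epsilon$ exactly. The last right-hand side is the part of (13) that is odd in $\epsilon$. Using $1/v_0=1/\epsilon-\epsilon/3+O(\epsilon^3)$, we find

$$U=1+\frac{\epsilon^2}3+\beta_2\nu^2+O\big((\epsilon+|\nu|)^4\big),\qquad \beta_2=\frac16-\frac{\rho^2}4-\frac{\rho^4}8. \tag{14}$$

Equation (11) with $l=4$ now yields

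$$\boxed{\;P_n\approx J_n^2\left[\frac\epsilon h\left(1+\frac{\epsilon^2}3+\Big(\frac16-\frac{q^2}{\kappa^2}-\frac{2q^4}{\kappa^4}\Big)n^2h^2\right)\right],\qquad \mathcal E\le C\left(\frac{\epsilon^5}h+\epsilon^2+\epsilon h\right).\;} \tag{15}$$

## 4. Comparison with the thin phase grating approximation.

### 4.1 Exact validity range

The total error of formula (2) is $\mathcal E(\beta_0)$. Define

$$\begin{aligned}\theta>0:&\quad \lambda=\epsilon^2/h,&\quad \Delta(\phi)&=\tfrac12\beta_0\beta_1\sin\phi\cos\phi;\\ \theta=0:&\quad \lambda=\epsilon^3/h,&\quad \Delta(\phi)&=\left(\tfrac13+\beta_2\sin^2\phi\right)\cos\phi.\end{aligned} \tag{16}$$

• ***Result 3: limiting error.*** — *Let $\epsilon\to0$ and $h\to0$ in such a way that $\lambda\to\lambda_*\in[0,\infty]$. Then*

$$\mathcal E(\beta_0)\longrightarrow\begin{cases}\dfrac4{\pi^2}\displaystyle\int_{-\pi/2}^{\pi/2}\big|\sin(\lambda_*\Delta(\phi))\big|\,d\phi,&\lambda_*<\infty,\\[3mm] 8/\pi^2,&\lambda_*=\infty.\end{cases} \tag{17}$$

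*In particular, the error of the thin phase formula tends to zero if and only if $\lambda\to0$.*

The proof is given in Appendix C. In our variables, conditions (21) and (26) of [1] read $\epsilon^2\ll h$ and $\epsilon\ll1$, up to fixed factors. At oblique incidence, the first is therefore necessary even for the populations. At normal incidence, the true condition lies strictly between the two.

The proof also shows that $\epsilon\ll1$ does guarantee the correct envelope of the pattern. It is the interference fringes under this envelope that formula (2) misplaces.

### 4.2 Range of the different formulas

In terms of the modulation index $N$, which counts the populated orders, the results are as follows.

| Formula | Incidence | Error tends to zero for |
|---|---|---|
| Thin phase (2) | oblique | $N\ll h^{-1/2}$, and only then |
| Thin phase (2) | normal | $N\ll h^{-2/3}$, and only then |
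| Mean angle (12) | any | $N\ll h^{-2/3}$ |
| Equation (15) | normal | $N\ll h^{-4/5}$ |
| Equation (9) | any | $N\le\epsilon_0\beta_0/h$ |

The corrections are not small for ordinary parameters. Take $q=\kappa$, so that $\beta_2=-17/6$, together with $p=100\hbar\kappa$ and $\epsilon=0.15$. Formula (2) then assigns the argument 15 to every order. Formula (15) gives about 15.1 for $n=0$ and 14.5 for $n=\pm12$, which visibly shifts the outer fringes.

## 5. Conclusion.

We have shown that the diffraction pattern of the evanescent wave mirror keeps a Bessel form far beyond the thin phase limit, provided that the argument depends on the diffraction order. The error is controlled uniformly in the number of orders. This gives the closed formulas (12) and (15), and it settles the range of validity of formula (2).

The results concern the scalar exponential potential, without van der Waals forces or spontaneous emission. We have not evaluated $\epsilon_0$, $h_0$ or $C$ numerically, and they are not claimed to be uniform as the incidence becomes grazing.

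## Appendix A. Derivation of the diffraction amplitudes.

In this appendix we prove equation (7). Norms and scalar products refer to $L^2(dX/2\pi)$ unless otherwise indicated. We assume $\epsilon\le1/2$ and $h\le1$.

### A.1 A bound on the exact wavefunction

A scattering solution of (3) decays as $y\to\infty$ and is bounded as $y\to0$. At fixed $h$, it has the usual qualitative properties. It decays faster than any power of $y$ inside the barrier, and as $y\to0$,

$$\psi=\sum_{n\ \rm open}k_n^{-1/2}\left(c_n^-y^{ik_n/h}+c_n^+y^{-ik_n/h}\right)e^{inX}+O(y^\eta). \tag{A.1}$$

Here $\eta>0$, and the expansion may be differentiated with $y\partial_y$ and $\partial_X$. The $c_n^-$ are the incoming amplitudes. Conservation of $\mathrm{Im}\langle\psi,y\partial_y\psi\rangle$ gives $\|c^+\|=\|c^-\|$.

Consider the function

$$e(y)=\|hy\partial_y\psi\|^2+\langle\psi,(K-y^2B)\psi\rangle .$$

Equation (3) gives $e'(y)=-2y\langle\psi,B\psi\rangle$. Also $e(\infty)=0$ and $e(0)=2\sum k_n(|c_n^-|^2+|c_n^+|^2)$. Since $K\le\sec^2\theta$ and $B\ge1/2$, it follows that

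$$\int y\|\psi\|^2dy\le4\sec\theta\,\|c^-\|^2.$$

Next, take the scalar product of (3) with $y\psi$ and integrate over $y$. After integrating by parts and dropping the positive gradient term, we get

$$\tfrac12\int y^3\|\psi\|^2dy\le(\sec^2\theta+2h^2)\int y\|\psi\|^2dy.$$

As $2y^2\le y+y^3$, Plancherel's theorem gives

$$\int\|G\|^2d\xi=2\pi h\int y^2\|\psi\|^2dy\le Ch\,\|c^-\|^2. \tag{A.2}$$

In particular, $c^-=0$ implies $\psi=0$. By the Fredholm alternative, there is one scattering solution for each $c^-$, and the map $c^-\mapsto c^+$ is unitary.

### A.2 Green's identity

Choose $\nu_0$ such that, for complex $|\nu|\le\nu_0$, the function $k$ is holomorphic with $|k-1|\le1/2$ and $|\mathrm{Im}\,k'|\le1/8$. Fix any $\nu_1\le\nu_0/2$. Let $\chi$ be a smooth real cutoff, supported in $|\nu|<\nu_1$ and equal to 1 for $|\nu|\le\nu_1/2$. Functions of $\nu$ act below as functions of $\hat\nu$.

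The formal adjoint of $L$ is $L^*=-h^2[(\xi^2+B)\partial_\xi^2-\xi\partial_\xi+1]-K$. For any $w$,

$$\langle L^*w,G\rangle=h^2\partial_\xi\mathcal W,\qquad \mathcal W=\langle w,(\xi^2+B)G_\xi\rangle-\langle w_\xi,(\xi^2+B)G\rangle+3\xi\langle w,G\rangle. \tag{A.3}$$

With $\xi=\sinh Z$ and $T=\tanh Z$, we take

$$w=\cosh Z\;e^{ikZ/h}\,\sigma\,\varpi\,W(Z),\qquad \sigma=1+\frac{ihT}k,\qquad \varpi=\chi\,\frac{(1-e^{-2\pi k/h})^{1/2}}{k^2+h^2}. \tag{A.4}$$

Here $W(Z)$ is a periodic function that tends to limits $W^\pm$, with $W_Z\to0$, as $Z\to\pm\infty$.

The behaviour of $G$ at infinity follows from (A.1) by the standard endpoint expansion of Fourier integrals [14]. A term $y^{ir}$ of $\psi$ contributes

$$-\Gamma(2+ir)\,e^{\mp\pi r/2}\,|\xi/h|^{-2-ir}\qquad(\xi\to\pm\infty),$$

and the remainder contributes $o(\xi^{-2})$. Up to terms that vanish at infinity,

$$\mathcal W=\xi\left[\langle w,(\xi\partial_\xi+2)G\rangle-\langle(\xi\partial_\xi-1)w,G\rangle\right].$$

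Put $r_n=k_n/h$. In channel $n$, one has $w\sim w_0|\xi|^{1\pm ir_n}$. A term $G_0|\xi|^{-2\pm ir_n}$ of $G$ then contributes $2ir_n\bar w_0G_0$ to $\mathcal W$, while a term with the opposite sign of $r_n$ contributes nothing. Only $c^\pm$ therefore appears at $\pm\infty$.

We now use the identities

$$(1\pm i/r)\,\Gamma(2\pm ir)=\pm i(r+1/r)\,\Gamma(1\pm ir),\qquad |\Gamma(1+ir)|^2=\frac{\pi r}{\sinh\pi r}.$$

They give

$$\mathcal W(\pm\infty)=\sqrt{8\pi/h}\;\langle\chi W^\pm,a^\pm\rangle,$$

where

$$a^-=\sum_n\ell_nc_n^-e^{inX},\qquad a^+=-\sum_n\bar\ell_nc_n^+e^{inX},\qquad \ell_n=(2h)^{ir_n}\frac{\Gamma(1+ir_n)}{|\Gamma(1+ir_n)|}.$$

Let $S$ be the unitary map $a^-\mapsto a^+$ on the open channels. Since $|\ell_n|=1$, the Fourier coefficients $a_n$ of $S1$ satisfy $|a_n|^2=P_n$.

Integrate (A.3) over $\xi$, use (A.2), and take the supremum over all unit vectors $a^+$. The result is

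$$\|S\chi W^--\chi W^+\|\le\frac Ch\left(\int\|L^*w\|^2d\xi\right)^{1/2}. \tag{A.5}$$

### A.3 The classical phase

For complex $\epsilon$ and $Y$, put $R=|\epsilon|e^{|\mathrm{Im}Y|}$. For $|\nu|\le\nu_0$,

$$|\epsilon s\cos(Y-Zk')|\le4Re^{-15|Z|/8}.$$

When $R$ is small, $H$ is therefore holomorphic in $(\epsilon,Y,\nu)$. By Cauchy's estimates, it is $O(Re^{-15|Z|/8})$ together with its derivatives, for $|\nu|\le\nu_0/2$.

The characteristic equations are $dY/dZ=-H_\nu$ and $d\nu/dZ=H_Y$, with data $(Y_i,0)$ at $Z=-\infty$. Picard iteration solves them on the whole line. The functions $Y-Y_i$ and $\nu$ are holomorphic, periodic in $Y_i$, and $O(R)$. Consequently $Y_i\mapsto Y$ is invertible for $R$ smaller than some $R_0$.

Integrating $H-\nu H_\nu$ along the characteristics gives the solution of (6). It is periodic, holomorphic for $R<R_0$, real for real arguments, and $O(R)$. It is also invariant under $(\epsilon,Y)\to(-\epsilon,Y+\pi)$.

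Write $H=\epsilon H_1+\epsilon^2H_2+\cdots$. Then $\int H_1dZ=-b(\nu)\cos Y$, and, with $\nu=0$,

$$\Phi_2(Y)=\int H_2\,dZ+\iint_{Z'<Z}\partial_\nu H_1(Z,Y)\,\partial_YH_1(Z',Y)\,dZ'dZ.$$

This contains only the harmonics $0$ and $\pm2$. Since $H$ is invariant under $(Z,Y)\to(-Z,-Y)$, changing $Y$ into $-Y$ replaces the double integral by minus the integral over $Z'>Z$. Hence $\Phi_2(Y)-\Phi_2(-Y)$ is the product of the two complete integrals, namely $-\beta_0\beta_1\sin Y\cos Y$. For some real constants $d_0,d_2$, we obtain

$$\begin{aligned}\Phi_+&=-\epsilon\beta_0\cos Y+\epsilon^2\left(d_0+d_2\cos2Y-\tfrac12\beta_0\beta_1\sin Y\cos Y\right)+O(R^3),\\ Y_i'&=1+\epsilon\beta_1\sin Y+O(R^2).\end{aligned} \tag{A.6}$$

The second line follows from $Y-Y_i=-\int H_\nu\,dZ$.

### A.4 The approximate solution

From now on the periodic variable of $W$ is called $Y$. With $\Lambda=-ih\partial_Z$,

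$$L^*=\Lambda^2+2ihT\Lambda-h^2-K+\epsilon s\cos Y\,(\Lambda^2+ihT\Lambda).$$

Put $k_*=k+h^2/k$. One checks that $\Lambda(\cosh Z\,e^{ikZ/h}\sigma)=\cosh Z\,e^{ikZ/h}k_*$. Substitution of (A.4) then gives exactly

$$L^*w=\cosh Z\,e^{ikZ/h}\,(Q_0+\epsilon s\,\mathcal C\,Q_1)\,\varpi W, \tag{A.7}$$

where

$$Q_0=\sigma\Lambda^2+2(k_*+ihT\sigma)\Lambda,\qquad Q_1=\sigma\Lambda^2+(2k_*+ihT\sigma)\Lambda+kk_*,$$

$$\mathcal C=\tfrac12\sum_\pm e^{\pm iY}\exp\left\{-\frac{iZ}h\left[k(\hat\nu\pm h)-k(\hat\nu)\right]\right\}.$$

For small $h$, only values of $\nu$ at which $k$ is real and smooth occur here. The symbol of $\mathcal C$ is

$$\cos(Y-Zk')\left(1-\tfrac i2hZk''\right)+O\big(h^2(1+Z^2)\big).$$

The operator $(Q_0+\epsilon s\,\mathcal CQ_1)\varpi$ is thus a finite sum of terms $e^{imY}f(Z,\hat\nu)\Lambda^j$, with $f$ compactly supported in $\nu$. Replace $\Lambda$ by $\zeta$. The total symbol is then $\Pi_0+ih\Pi_1+O(h^2)$, where $\Pi_0$ and $\Pi_1$ are **real** and

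$$\Pi_0=\chi k^{-2}\left\{(\zeta+k)^2\left[1+\epsilon s\cos(Y-Zk')\right]-k^2\right\}.$$

Every term of the symbol, including the remainder, contains a factor $\zeta$ or $\epsilon s$. Its other factors grow at most polynomially in $Z$, together with their $\nu$-derivatives.

For $f(\nu)=\int\hat f(t)e^{it\nu}dt$, one has $f(\hat\nu)W(Y)=\int\hat f(t)W(Y+ht)\,dt$. Taylor's formula then gives

$$e^{-i\Phi/h}f(\hat\nu)\big(Ae^{i\Phi/h}\big)=fA-ih\left(f'A_Y+\tfrac12f''\Phi_{YY}A\right)+O\Big(h^2\|A\|_{C^2}\!\int(1+t^4)|\hat f|\,dt\Big), \tag{A.8}$$

where $f,f',f''$ are evaluated at $\Phi_Y$.

We take $W=Ae^{i\Phi/h}$, with $\epsilon_0$ so small that $|\Phi_Y|<\nu_1/2$. Applying (A.8) to $W$, $\Lambda W$ and $\Lambda^2W$, we find

$$e^{-i\Phi/h}(Q_0+\epsilon s\,\mathcal CQ_1)\varpi W=\Pi_0A-ih\left(\Pi_{0,\zeta}A_Z+\Pi_{0,\nu}A_Y+cA\right)+\text{remainder}.$$

The symbols are evaluated at $(\zeta,\nu)=(\Phi_Z,\Phi_Y)$, and $c$ is the real function

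$$c=\tfrac12\Pi_{0,\zeta\zeta}\Phi_{ZZ}+\Pi_{0,\zeta\nu}\Phi_{ZY}+\tfrac12\Pi_{0,\nu\nu}\Phi_{YY}-\Pi_1 .$$

By equation (6), $\Pi_0=0$ at these points. There $\Pi_{0,\zeta}$ is close to 2, and $\Pi_{0,\nu}=-H_\nu\Pi_{0,\zeta}$. The term of order $h$ therefore vanishes if

$$A_Z-H_\nu A_Y=-cA/\Pi_{0,\zeta}.$$

We solve this equation along the characteristics, starting from any smooth function $A^-$ at $Z=-\infty$.

The functions $\Phi_Z$, $c$ and $A_Z$, and their derivatives, are bounded by $\epsilon e^{-15|Z|/8}$ times a polynomial in $|Z|$. Each term of the remainder contains $\epsilon s$ or a $Z$-derivative of $\Phi$ or $A$. The remainder is thus $O(\epsilon h^2e^{-7|Z|/4})$. Since $d\xi=\cosh Z\,dZ$, equation (A.7) gives

$$\int\|L^*w\|^2d\xi\le C\epsilon^2h^4\int\cosh^3\!Z\;e^{-7|Z|/2}dZ\le C\epsilon^2h^4.$$

By (A.5), with a constant depending on $A^-$,

$$\|S\chi A^--\chi(A^+e^{i\Phi_+/h})\|\le C\epsilon h. \tag{A.9}$$

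Because $c$ is real, $A^+(Y)=m_0(Y)A^-(Y_i(Y))$, where $m_0$ is positive and independent of $A^-$ and $h$. Let $h\to0$ in (A.9), at fixed $\epsilon$. The unitarity of $S$ and equation (A.8) give $\|A^+\|=\|A^-\|$ for every smooth $A^-$. Hence $m_0^2=Y_i'$.

Finally, take $A^-=1$, so that $\chi A^-=1$. As $1-\chi$ vanishes near $\nu=0$,

$$\|(1-\chi)W^+\|\le C\|(1-\chi)\hat\nu W^+\|.$$

The function $\hat\nu W^+$ is $e^{i\Phi_+/h}$ times an amplitude of order $\epsilon$. By (A.8) with $f=\chi$, the right-hand side is $O(\epsilon h^2)$. This proves (7). Equation (A.9) also shows that $\sum_{n\notin I}P_n\le C\epsilon^2h^2$.

## Appendix B. Reduction to Bessel functions.

In this appendix we prove Results 1 and 2. We use the Bessel mapping of [9], together with the integration by parts customary in uniform asymptotics [15]. The main point is to control both uniformly in $\epsilon$ and $\nu$.

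### B.1 A division formula

Let $R$ now be a small positive number. Let $0<|\epsilon|\le R/2$ and $|\tau_0|\le R/4$, and consider the strip $\Sigma_R=\{\varphi:|\epsilon|e^{|\mathrm{Im}\varphi|}<R\}$. Every bounded periodic holomorphic function $F$ on $\Sigma_R$ can be written

$$F=(\epsilon\sin\varphi-\tau_0)F_1(\varphi)+F_2+F_3\,\epsilon\cos\varphi,\qquad R\|F_1\|_\infty+|F_2|+R|F_3|\le C\|F\|_\infty, \tag{B.1}$$

with constants $F_2$ and $F_3$.

To see this, form the two functions

$$\frac{F(\varphi)+F(\pi-\varphi)}2,\qquad \frac{F(\varphi)-F(\pi-\varphi)}{2\epsilon\cos\varphi}.$$

They are holomorphic, periodic and invariant under $\varphi\to\pi-\varphi$. They are therefore holomorphic functions of $\tau=\epsilon\sin\varphi$. Let $F_2$ and $F_3$ be their values at $\tau_0$. On the boundary of the strip, $|\epsilon\sin\varphi|$ and $|\epsilon\cos\varphi|$ lie between $3R/8$ and $R$. The maximum principle then gives the bounds.

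The construction is linear, independent of $R$, and holomorphic in the parameters.

### B.2 The change of variable

Let $0<|\epsilon|<R/4$ and $|\nu|<\beta_0R/16$. We look for a periodic function $\delta(\varphi)$ and constants $U,\Theta$ such that

$$\Phi_+(Y)-\nu Y=\Theta-\epsilon U\cos\varphi-\nu\varphi,\qquad Y=\varphi+\delta(\varphi). \tag{B.2}$$

Put $\mathcal R(\delta)=\Phi_+(\varphi+\delta)+\epsilon\beta_0(\cos\varphi-\delta\sin\varphi)$. Equation (B.2) becomes

$$-\mathcal R(\delta)=(\epsilon\sin\varphi-\nu/\beta_0)\,\beta_0\delta-\Theta+(U-\beta_0)\,\epsilon\cos\varphi.$$

Through (B.1), this is a fixed point equation for $\delta$. By (A.6), for $|\delta|\le1$ on $\Sigma_R$,

$$\mathcal R=O(R^2+R|\delta|^2),\qquad \partial_\delta\mathcal R=O(R^2+R|\delta|).$$

For $R$ small, the map is therefore a contraction, with ratio $O(R)$, on a ball $\|\delta\|_\infty\le CR$. Its iterates, starting from zero, converge uniformly. They are holomorphic in the parameters and real for real arguments.

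The resulting $U$ is holomorphic and bounded, so it extends to $\epsilon=0$. It is even in $\epsilon$ by the symmetry noted in Sect. A.3. At $\theta=0$ it is also even in $\nu$, by the symmetry $(\varphi,\nu,\delta)\to(-\varphi,-\nu,-\delta)$. Cauchy's estimate gives $\delta'=O(R)$ on $\Sigma_{R/2}$, so (B.2) is a valid change of variable on the circle.

The amplitude in (7) becomes $m(\varphi)=\sqrt{Y_i'(\varphi+\delta)}\,(1+\delta')$. Dividing it on $\Sigma_{R/2}$, with $\tau_0=\nu/U$, defines $\alpha$, $\gamma$ and $m_1$:

$$m=\alpha+\gamma\,\epsilon\cos\varphi+(\epsilon U\sin\varphi-\nu)\,m_1(\varphi). \tag{B.3}$$

For fixed $R$, these three quantities are bounded. Like $U$, the functions $\alpha$ and $\gamma$ extend analytically to $\epsilon=0$.

Since the iterates do not depend on $R$, we may obtain Taylor expansions by choosing $R$ proportional to $|\epsilon|+|\nu|$. A change of $\Phi_+$ by $O(R^{l+1})$ then changes $U$ by $O(R^l)$, which justifies the remark following (11).

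With this choice, $\mathcal R=\epsilon^2\Phi_2(\varphi)+O(R^3)$. By (A.6),

$$-\epsilon^2\Phi_2=-\epsilon^2(d_0+d_2)+2d_2\tau^2+\tfrac12\beta_0\beta_1\,\tau\,\epsilon\cos\varphi.$$

Division by $\tau-\nu/\beta_0$ yields

$$U=\beta_0+\tfrac12\beta_1\nu+O(R^2),\qquad \delta=\frac{2d_2}{\beta_0}\Big(\epsilon\sin\varphi+\frac\nu{\beta_0}\Big)+\tfrac12\beta_1\epsilon\cos\varphi+O(R^2).$$

The terms in $\epsilon\sin\varphi$ coming from $\delta'$ and from $\sqrt{Y_i'}$ cancel in $m$. This leaves $m=1+(2d_2/\beta_0)\epsilon\cos\varphi+O(R^2)$, so that $\alpha=1+O(R^2)$. Equation (10) is proved.

We now fix $R$, choose $\nu_1<\beta_0R/16$, and finally choose $\epsilon_0$ and $h_0$.

### B.3 Sums of Bessel functions

Let $(u_n)_{n\in I}$ be real numbers with $|u_n-u_{n'}|\le|n-n'|/2$. We use the bound $|J_j(u)|\le(|u|/2)^{|j|}/|j|!$, which is at most $(e/4)^{|j|}$ when $|u|\le|j|/2$.

The Gram matrix of the functions $e^{i(u_n\cos\varphi+n\varphi)}$ has entries of modulus $|J_{n-n'}(u_n-u_{n'})|\le(e/4)^{|n-n'|}$. Its norm is thus at most $(4+e)/(4-e)<6$. Taking scalar products of these functions with $e^{ij\varphi}$, we obtain

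$$\sum_{n\in I}J_{n-j}^2(u_n)\le6\qquad\text{for every integer } j. \tag{B.4}$$

Suppose in addition that $|u_n|\le C\epsilon/h$. Then, for $|j|\le1$,

$$\sum_{n\in I}(\epsilon+|nh|)^{2l}J_{n-j}^2(u_n)\le C_l(\epsilon+h)^{2l}. \tag{B.5}$$

Indeed, one uses (B.4) for $|n-j|\le2C\epsilon/h$ and the geometric bound for the other terms.

Both hypotheses hold for $u_n=\epsilon\tilde U(\epsilon,nh)/h$ when $\tilde U$ and $\partial_\nu\tilde U$ are bounded and $\epsilon$ is small.

### B.4 The populations

Insert (B.2) and (B.3), with $\nu=nh$, into the integral in (7). The factor multiplying $m_1$ is the derivative of the phase. An integration by parts therefore replaces that term by $ihm_1'$.

As $m_1$ is bounded on $\Sigma_{R/2}$, its $j$-th Fourier coefficient is $O((2\epsilon/R)^{|j|})$, uniformly in $n$. The suprema over $n$ of the Fourier coefficients of $m_1'$ thus have a sum of order $\epsilon$. By (B.4), this term has norm $O(\epsilon h)$ in $\ell^2(I)$. Up to an error of that size,

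$$a_n=(-i)^ne^{i\Theta(\epsilon,nh)/h}\left[\alpha_nJ_n(u_n)+i\epsilon\gamma_nJ_n'(u_n)\right].$$

Equation (9) follows from the inequality $\sum\big||a_n|^2-|b_n|^2\big|\le\|a-b\|(\|a\|+\|b\|)$.

For Result 2, we use $2J_n'=J_{n-1}-J_{n+1}$ and $2nJ_n(u)=u(J_{n-1}+J_{n+1})$. With (B.4), these give

$$\sum J_n'(u_n)^2\le C,\qquad \sum n^2h^2J_n^2(u_n)\le C\epsilon^2.$$

By (10), replacing $\alpha$ by 1 and $\gamma$ by 0 then costs $O(\epsilon^2)$. This proves the bound on $\mathcal E(U)$.

Finally, let $\tilde u_n=\epsilon\tilde U(\epsilon,nh)/h$. Write $J_n(\tilde u_n)-J_n(u_n)$ as the integral of $J_n'$ along the segment from $u_n$ to $\tilde u_n$, and apply (B.5) to each intermediate sequence. The $\ell^2$ norm of this difference is $O(\epsilon(\epsilon+h)^l/h)$, which proves (11).

## Appendix C. Limiting error of the thin phase formula.

In this appendix we prove Result 3. If $\lambda_*=0$, it follows from (11), with $l=1$ at oblique incidence and $l=2$ at normal incidence.

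Suppose that $\lambda_*>0$. Then $N\to\infty$, and by Result 2 we may replace $P_n$ by $J_n^2(u_n)$. Put $n=N\sin\phi$, and first restrict the sum to $|\phi|\le\pi/2-\eta$, with $\eta>0$ fixed. In this range, the method of stationary phase gives uniformly, for $u=N$ and for $u=u_n=N(1+O(\epsilon))$,

$$J_n^2(u)=\frac{1+\sin2\vartheta(n,u)+o(1)}{\pi N\cos\phi},\qquad \vartheta(n,u)=\sqrt{u^2-n^2}-n\arccos\frac nu. \tag{C.1}$$

Let $d=\vartheta(n,u_n)-\vartheta(n,N)$, regarded as a smooth function of real $n$. Since $\partial_u\vartheta=(1-n^2/u^2)^{1/2}$, equations (10) and (14) give

$$d=\lambda\left[\Delta(\phi)+O(\epsilon)\right]. \tag{C.2}$$

This expansion may be differentiated twice in $\phi$. As $\lambda/N=O(\epsilon)$, we have $\partial_nd=O(\epsilon)$ and $\partial_n^2d=O(\epsilon/N)$. Writing $\vartheta=\vartheta(n,N)$, we obtain from (C.1)

$$|J_n^2(u_n)-J_n^2(N)|=\frac{2|\sin d|\,|\cos(2\vartheta+d)|+o(1)}{\pi N\cos\phi}. \tag{C.3}$$

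We now average over the fast phase. Van der Corput's estimate ([16], Theorem 5.9) states the following. If $|f''|$ lies between two fixed positive multiples of $1/N$ on an interval of length $O(N)$, then $\sum e^{if(n)}=O(\sqrt N)$ on every subinterval.

Because $\partial_n^2\vartheta=1/(N\cos\phi)$, this applies to $f=j(2\vartheta+d)+j'd$ for any fixed integers $j\ne0$ and $j'$. By partial summation, such exponentials contribute $O(N^{-1/2})$ when summed with the weight $1/(N\cos\phi)$.

Approximate $|\sin|$ and $|\cos|$ uniformly by trigonometric polynomials. It follows that $|\cos(2\vartheta+d)|$ may be replaced in the sum by its mean value $2/\pi$. Since $\partial_nd\to0$, what remains is a Riemann sum. The restricted sum of (C.3) is therefore

$$\frac4{\pi^2}\int_{-\pi/2+\eta}^{\pi/2-\eta}|\sin d|\,d\phi+o(1). \tag{C.4}$$

If $\lambda_*$ is finite, then $d\to\lambda_*\Delta$ uniformly. If $\lambda_*=\infty$, note that $\Delta'$ has finitely many zeros. Outside small neighbourhoods of these, equation (C.2) and an integration by parts show that $\int e^{ijd}d\phi\to0$ for every $j\neq0$. Hence $|\sin d|$ may in turn be replaced by $2/\pi$.

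The same averaging, applied to (C.1), shows that both distributions have the limiting envelope $d\phi/\pi$. Each thus puts a weight $1-2\eta/\pi+o(1)$ on the restricted range. Their total weights are at most $1+o(1)$, so the omitted orders contribute at most $4\eta/\pi+o(1)$. Letting $\eta\to0$ in (C.4) gives (17).

The limit is positive for every $\lambda_*>0$, because $\Delta$ is continuous and not constant. The last assertion of Result 3 follows by passing to subsequences.

## References

[1] C. Henkel, J.-Y. Courtois and A. Aspect, *J. Phys. II France* **4** (1994) 1955; arXiv:quant-ph/0408154.

[2] C. Henkel, H. Wallis, N. Westbrook, C. I. Westbrook, A. Aspect, K. Sengstock and W. Ertmer, *Appl. Phys. B* **69** (1999) 277; arXiv:quant-ph/9806051.

[3] A. Landragin *et al.*, *Europhys. Lett.* **39** (1997) 485.

[4] G. Armand and J. R. Manson, *Phys. Rev. Lett.* **43** (1979) 1839.

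[5] L. M. Hubbard and W. H. Miller, *J. Chem. Phys.* **78** (1983) 1801.

[6] E. Pollak and S. Miret-Artés, arXiv:1304.3294, in particular Eq. (4.8).

[7] E. Pollak and S. Miret-Artés, *J. Phys. Chem. C* **119** (2015) 14532.

[8] W. H. Miller, *J. Chem. Phys.* **53** (1970) 3578.

[9] J. R. Stine and R. A. Marcus, *J. Chem. Phys.* **59** (1973) 5145.

[10] T. J. Christiansen and A. Uribe, arXiv:2112.12007.

[11] G. I. Ghandour, *Phys. Rev. D* **35** (1987) 1289.

[12] U. Garibaldi, A. C. Levi, R. Spadacini and G. E. Tommei, *Surf. Sci.* **48** (1975) 649.

[13] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions* (Dover, 1965).

[14] A. Erdélyi, *Asymptotic Expansions* (Dover, 1956).

[15] N. Bleistein, *Comm. Pure Appl. Math.* **19** (1966) 353.

[16] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed. (Oxford, 1986).
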